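\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_s}
\newcommand{\msb}{\overline{\rm MS}}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\tD}{\tilde D}
\newcommand{\cO}{{\cal O}}
\newcommand{\re}{{\rm Re}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf High Energy Resummation of the Gluon-Gluon Channel\\[2pt]
in Drell-Yan Production}\\[8mm]
{\bf Abstract}
\end{center}

\noindent
We extend the high energy resummation of inclusive Drell-Yan production to the
gluon-gluon and flavour disconnected channels, whose singularities
$\as^2(\as/N)^k$ are one logarithmic order below those resummed so far. We show
that in $\msb$ all three channels follow from one doubly off-shell impact
factor. At leading colour we compute this function for arbitrary values of both
Mellin variables, as a sum of explicit hypergeometric series and integrals, and
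check it against the NNLO result. With full colour dependence we find its two
leading infrared poles, which fix the high energy asymptotics at fixed coupling.

\section{Introduction}

The Drell-Yan coefficient functions are known at NNLO \cite{HNM} and
N$^3$LO \cite{DDM}. At high energy they develop poles at $N=0$ in Mellin space.
Marzani and Ball \cite{MB} summed the terms $\as(\as/N)^k$ in the quark-gluon
and quark-quark channels using $k_T$-factorization \cite{CCH,CH}. Their
prediction has been confirmed at N$^3$LO \cite{DDM}. The anomalous dimension
$\gamma_{qg}$ which enters it is now known to all orders \cite{BFS}, and the
method has been extended to differential distributions \cite{CFM,M15}.

The logarithmic accuracy has, to our knowledge, not been improved. In particular
the gluon-gluon channel, which starts at $\as^2(\as/N)^k$, is known only through
$k=1$, from the fixed order calculations. Its extra power of $\as$ is
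compensated at small $x$ by the size of the gluon distribution \cite{Ball}.
Ref.~\cite{MB} identified the relevant impact factor but did not compute it, and
left open its relation to the other disconnected channels. The matrix element for
$g^*g^*\to q\bar qV$ has been used in numerical studies \cite{DS,BLZ}. The
impact factor for the simpler process $g^*g^*\to Q\bar Q$ is known
analytically \cite{CC,BE}.

In this paper we derive the factorization of all three disconnected channels,
and compute the impact factor at leading colour. This determines their leading
singularities at every order in $\as$, up to relative corrections of order
$1/N_c^2$. Of these corrections we determine the two leading infrared poles, and
leave the rest as a finite phase space integral. The remaining terms of order
$\as^2(\as/N)^k$, which are corrections to the connected channels, are not
computed here.

\section{The Drell-Yan cross-section}

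We set $\mu=Q$ and $a_s=\as/4\pi$. Moments are
$D(N)=\int_0^1d\tau\,\tau^N\Delta(\tau)$, with $\Delta$ normalized as in
ref.~\cite{HNM}. Treating the quark charges as independent parameters,
\begin{equation}
\frac{\sigma}{\sigma_0}=\sum_ie_i^2\Big[D_{q\bar q}(q_i\bar q_i'+\bar q_iq_i')
+\sum_bD_{qb}(Q_iF_b'+F_bQ_i')+\sum_{a,b}\tD_{ab}F_aF_b'\Big]+\dots
\end{equation}
Here primes refer to the second hadron, $Q_i=q_i+\bar q_i$, $F_g$ is the gluon
distribution and $F_q=\sum_iQ_i$. The dots are other flavour and charge
structures, which we will not need.

Let $\gamma_s$ solve $N=(C_A\as/\pi)\chi(\gamma_s)$, where
$\chi(M)=2\psi(1)-\psi(M)-\psi(1-M)$. The result of ref.~\cite{MB} is
$D_{qg}=d(\gamma_s)$ and $D_{qq}=\frac{C_F}{C_A}[d(\gamma_s)-d(0)]$, with
\begin{equation}\label{old}
d(M)=\frac{h_{qg}(M)R(M)-\gamma_{qg}(M)}{M},\qquad
h_{qg}(M)=4a_s\frac{\Gamma(1+M)^2\Gamma(1-M)^2}{(1-M)_3}.
\end{equation}
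Here $(x)_k=\Gamma(x+k)/\Gamma(x)$, and
$\gamma_{qg}=\frac23a_s(1+\frac53M+\dots)$ is the anomalous dimension per
flavour, written as a function of $M=\gamma_s$. The $\msb$ factor is \cite{CH}
\begin{equation}\label{R}
R(M)^2=\frac{\Gamma(1-M)\chi(M)\,e^{2J(M)}}{-M\chi'(M)\Gamma(1+M)},\quad
J(M)=M\psi(1)+\int_0^M\!d\gamma\,\frac{\psi'(1)-\psi'(1-\gamma)}{\chi(\gamma)}.
\end{equation}
All that follows applies also to $W$ production, and to $Z$ production apart
from the axial triangle contribution.

\section{Collinear factorization at high energy}

Let $\Sigma_{qg}$ and $\Sigma_{gg}$ be the lowest order cross-sections with one
and two off-shell gluons, at $N=0$, and let $\xi_i=\mathbf k_i^2/Q^2$.
By $k_T$-factorization \cite{CH,MB}, the bare coefficient functions are
$D^{(0)}_{qb}=\Sigma_{qg}\otimes{\cal F}_b$ and
$\tD^{(0)}_{ab}=\Sigma_{gg}\otimes{\cal F}_a{\cal F}_b$. The Green's functions
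are ${\cal F}_g=\gamma_sR(\gamma_s)\Gamma_{gg}\,\xi^{\gamma_s}$ and
${\cal F}_q=\frac{C_F}{C_A}({\cal F}_g-{\bf 1})$, where $\bf 1$ puts the gluon
on shell and $\Gamma_{gg}$ contains the collinear poles. We define
\begin{equation}
h_{gg}(M_1,M_2)=M_1^2M_2^2\int_0^\infty\!d\xi_1d\xi_2\,
\xi_1^{M_1-1}\xi_2^{M_2-1}\,\Sigma_{gg}(\xi_1,\xi_2).
\end{equation}

Now write $\Gamma_b'=\cO(\as(\as/N)^k)$ for the pure singlet transition function
from parton $b$ to a quark of flavour $i$. Keeping the leading terms of each
flavour structure, collinear factorization reads
\begin{align}
D^{(0)}_{qb}&=\Gamma_b'+D_{qc}\Gamma_{cb},\nonumber\\
\tD^{(0)}_{ab}&=2\Gamma_a'\Gamma_b'+2\Gamma_a'D_{qc}\Gamma_{cb}
+2\Gamma_b'D_{qc}\Gamma_{ca}+\tD_{cd}\Gamma_{ca}\Gamma_{db}.\label{coll}
\end{align}
The factors of two count quark and antiquark. At this accuracy $\Gamma_{qq}=1$,
$\Gamma_{qg}=0$ and $\Gamma_{gq}=\frac{C_F}{C_A}(\Gamma_{gg}-1)$. The unknown
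subleading terms of $D_{qb}$, which were the obstacle in ref.~\cite{MB}, enter
the second line only multiplied by $\Gamma'$, and so are of higher order.

Completing the square in eqn.~(\ref{coll}), we see that
$W_{ab}=\tD_{ab}-2D_{qa}D_{qb}$ factorizes multiplicatively:
\begin{equation}\label{W}
W^{(0)}_{ab}=W_{cd}\Gamma_{ca}\Gamma_{db}.
\end{equation}
Its off-shell cross-section is
$\Sigma_{gg}-2\Sigma_{qg}(\xi_1)\Sigma_{qg}(\xi_2)$, which is collinear safe.
Indeed, as $\xi_1\to0$ the singular part of both terms is the same splitting
$g\to q\bar q$ multiplying $2\Sigma_{qg}(\xi_2)$. It may therefore be evaluated
in four dimensions, and
\begin{equation}\label{bdry}
h_{gg}(M,0)=2h_{qg}(M)h_{qg}(0).
\end{equation}
Inserting the Green's functions into eqn.~(\ref{W}), the factors $\Gamma_{gg}$
cancel. In terms of
\begin{equation}\label{calD}
{\cal D}(M_1,M_2)=R(M_1)R(M_2)
\frac{h_{gg}(M_1,M_2)-2h_{qg}(M_1)h_{qg}(M_2)}{M_1M_2}+2d(M_1)d(M_2)
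\end{equation}
we find, for any $N_c$ and up to terms $\as^3(\as/N)^k$,
\begin{align}
\tD_{gg}&={\cal D}(\gamma_s,\gamma_s),\nonumber\\
\tD_{qg}&=\tfrac{C_F}{C_A}
\big[{\cal D}(\gamma_s,\gamma_s)-{\cal D}(0,\gamma_s)\big],\label{main}\\
\tD_{qq}&=\big(\tfrac{C_F}{C_A}\big)^2\big[{\cal D}(\gamma_s,\gamma_s)
-2{\cal D}(0,\gamma_s)+{\cal D}(0,0)\big].\nonumber
\end{align}

\section{The off-shell cross-section}

Consider $g^*(k_1)\,g^*(k_2)\to q(p)\,\bar q(p')\,\gamma^*(q)$. From now on
$Q=1$ and $M=M_1+M_2$. We write $v=v^+n_1+v^-n_2+v_\perp$, with $n_i^2=0$ and
$2n_1\cdot n_2=1$, so that $k_1^-=k_2^+=0$. We define
\begin{gather*}
P=k_1+k_2,\quad P_1=p+q,\quad P_2=p'+q,\quad \ell_1=k_1-p,\quad \ell_2=k_2-p',\\
s=P^2,\qquad s_i=P_i^2,\qquad t_i=-\ell_i^2,\qquad \nu=k_1^+k_2^-=s+\mathbf P^2.
\end{gather*}
With eikonal polarizations the amplitude is
$t^{a_1}t^{a_2}{\cal A}_{12}+t^{a_2}t^{a_1}{\cal A}_{21}$, where
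${\cal A}_{12}=\bar u(p)[T_0+T_1+T_2+L_1+L_2]v(p')$ and, with
$S(\ell)=\sla\ell/\ell^2$,
\begin{gather}
T_0=\sla n_1S(-\ell_1)\gamma^\mu S(\ell_2)\sla n_2,\quad
T_1=\gamma^\mu S(P_1)\sla n_1S(\ell_2)\sla n_2,\quad
T_2=\sla n_1S(-\ell_1)\sla n_2S(-P_2)\gamma^\mu,\nonumber\\
L_1=-\frac1{2s}\gamma^\mu S(P_1)\sla C,\qquad
L_2=-\frac1{2s}\sla CS(-P_2)\gamma^\mu .
\end{gather}
The Lipatov vertex \cite{Lip} is
\begin{equation}
C=(k_2-k_1)_\perp+k_1^+\Big(1-\frac{2\xi_1}\nu\Big)n_1
-k_2^-\Big(1-\frac{2\xi_2}\nu\Big)n_2 .
\end{equation}
The amplitude ${\cal A}_{12}$ vanishes when either $\mathbf k_i$ does, and
${\cal A}_{21}$ follows by exchanging the gluons. Supplying the flux and colour
factors and dividing by the Born cross-section gives
\begin{gather}
h_{gg}=a_s^2M_1^2M_2^2\Big[H+\frac{H_X}{N_c^2-1}\Big],\label{colour}\\
\{H,H_X\}=\frac12\int[dk_1][dk_2]\int\frac{ds\,ds_1ds_2}{s}
\big\langle\{|{\cal A}_{12}|^2,\,-\re\,{\cal A}_{12}{\cal A}_{21}^*\}\big\rangle .
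\label{Hdef}
\end{gather}
Here $[dk_i]=\xi_i^{M_i-2}d^2\mathbf k_i/\pi$, spins are summed, and the brackets
average over the orientation of the final state. The interference $H_X$ has no
collinear singularities.

We split $|{\cal A}_{12}|^2$ into pieces, regulating each by a factor
$s^{-\delta}$ and continuing analytically to $\delta=0$. In terms of the
variables $k_i$ and $\ell_i$, the piece $|T_0+T_2|^2$ is independent of
$\mathbf k_1$, because $\sla n_1\sla p\sla n_1=-\ell_1^-\sla n_1$. Its
$\mathbf k_1$ integral is thus scaleless. The regulator leaves no remainder,
since the only divergences come from large $\ell_i$, where $s^{-\delta}$ can be
Taylor expanded in $\mathbf k_1$. Similarly $|T_1|^2+2\re\,T_0T_1^*$ is scaleless
in $\mathbf k_2$. Writing $L=L_1+L_2$, what remains is
\begin{equation}\label{H}
H=H_L+H_B+\big[H_S+H_V+(M_1\leftrightarrow M_2)\big].
\end{equation}
The four terms come respectively from $|L|^2$, $2\re\,T_1T_2^*$,
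$2\re\,T_1L^*$ and $2\re\,T_0L_1^*$.

\section{The gluon-gluon impact factor}

\subsection{The $s$-channel gluon}

The current contracted with $C$ is conserved, so integration over the final
state gives $\frac12\int ds_1ds_2\langle|L|^2\rangle/s=-C^2f(1/s)/3s$. The
function
\begin{align}
f(x)={}&(1+x)^2\big[\ln^2x-4{\rm Li}_2(-x)-4\ln x\ln(1+x)-2\zeta_2\big]\nonumber\\
&+(3+4x+3x^2)\ln x+5(1-x^2)\label{f}
\end{align}
describes the decay $g^*\to q\bar q\gamma^*$, and is known from the process
$q'\bar q'\to g^*\to q\bar q\gamma^*$ \cite{HNM}. Now
$-C^2=s+4\xi_1\xi_2/\nu$. The first term is scaleless. In the second we
integrate over $\mathbf k_1$ at fixed $\mathbf P$ and then over $\mathbf P$,
obtaining the same $\Gamma$-functions as for heavy quarks \cite{BE}:
\begin{equation}\label{HL}
H_L=\frac43\,\frac{\Gamma(M_1)\Gamma(M_2)\Gamma(1-M)^2}
{\Gamma(1-M_1)\Gamma(1-M_2)}\int_0^1\!dx\,x^{-M}f(x).
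\end{equation}

\subsection{The interference of quark and antiquark emission}

In this term the two $\mathbf k_i$ integrals can be decoupled. We write
transverse vectors as complex numbers, and introduce
\begin{gather*}
\eta_1=p^-/q^-,\quad\eta_2=p'^+/q^+,\quad\bar\eta_i=1+\eta_i,\quad
E_i=\eta_i\bar\eta_i,\quad\theta=\eta_1\eta_2,\quad\bar\theta=\bar\eta_1\bar\eta_2,\\
\kappa=1+\eta_1+\eta_2,\quad r_i=\ell_i+\eta_iq,\quad c_i=k_i-r_i,\quad
x_i=|r_i|^2,\quad A_i=x_i+E_i .
\end{gather*}
Then $\kappa q=r_1+r_2$, and the propagators are
\begin{equation}\label{props}
s_i=\frac{|c_i|^2+E_i}{\eta_i},\qquad
t_1=\frac{\bar\eta_2A_1+\eta_1A_2}{\kappa},\qquad
t_2=\frac{\eta_2A_1+\bar\eta_1A_2}{\kappa}.
\end{equation}
The final state measure in eqn.~(\ref{Hdef}), including the factor $\frac12$,
becomes $d\eta_1d\eta_2\,d^2r_1d^2r_2/(2\pi^2\theta\kappa^2)$. A Fierz
transformation of the photon vertices gives
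\begin{align}
s_1s_2t_1t_2\,T_1T_2^*=-4\re\big[\ell_1\ell_2^*
&(\theta-c_1^*c_2-\eta_2c_1^*q-\eta_1q^*c_2)\nonumber\\
\times&(\bar\theta-c_1c_2^*-\bar\eta_2c_1q^*-\bar\eta_1qc_2^*)\big].
\end{align}
Each $\mathbf k_i$ now appears in just one propagator, and
\begin{gather}
\int[dk_i]\frac{\{1,\,c_i,\,|c_i|^2\}}{|c_i|^2+E_i}
=\{v_i,\,r_iu_i,\,-E_iv_i\},\nonumber\\
v_i=-\frac{\pi E_i^{M_i-2}}{\sin\pi M_i}\,
{}_2F_1(2-M_i,2-M_i;1;-x_i/E_i),\\
u_i=\frac{\pi(2-M_i)E_i^{M_i-2}}{\sin\pi M_i}\,
{}_2F_1(2-M_i,3-M_i;2;-x_i/E_i).\nonumber
\end{gather}
Averaging over the phase of $r_1r_2^*$ we obtain
\begin{equation}\label{HB}
H_B=-4\int_0^\infty\!\frac{d\eta_1d\eta_2\,dx_1dx_2}{\kappa^4\,t_1t_2}
\big[N_0v_1v_2+N_1x_1u_1v_2+N_2x_2u_2v_1+N_3x_1x_2u_1u_2\big].
\end{equation}
With $\Omega=E_2x_1+E_1x_2$, the numerators are
\begin{align}
N_0&=2E_1E_2\big\{\kappa^{-2}[\Omega(x_1+x_2)-(\theta+\bar\theta)x_1x_2]
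-\Omega\big\},\nonumber\\
N_1&=2E_2\kappa^{-1}\big[(\eta_1+\bar\eta_1)\Omega
-(\eta_1\theta+\bar\eta_1\bar\theta)x_2\big],\qquad
N_2=N_1|_{1\leftrightarrow2},\\
N_3&=\kappa^{-2}\big[\eta_2\bar\eta_1(\theta x_1+\bar\theta x_2-2\Omega)
+(1\leftrightarrow2)\big]-\theta^2-\bar\theta^2 .\nonumber
\end{align}
The integral converges for $M_i>0$ and $M<1$.

It may be reduced further. By eqn.~(\ref{props}),
\begin{equation}
\frac1{t_1t_2}=\frac{\kappa}{A_1A_2}-\frac{\eta_1}{A_1t_1}
-\frac{\eta_2}{A_2t_2},
\end{equation}
and correspondingly $H_B=H_0-[H_1+(M_1\leftrightarrow M_2)]$. The $x_i$
integrals follow from
\begin{equation}\label{Fint}
\int_0^\infty\!dx\,\frac{x^{c-1}}{(1+x)^z}\,{}_2F_1(a,b;c;-x)
=\frac{\Gamma(c)\Gamma(a-c+z)\Gamma(b-c+z)}{\Gamma(z)\Gamma(a+b-c+z)} .
\end{equation}
In $H_0$, terms which cancel an $A_i$ vanish by this formula, so we may set
$x_i=-E_i$ in the $N_k$. The $\eta_i$ integrals then reduce to
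\begin{equation*}
\int_0^\infty\!d\eta_1d\eta_2\frac{E_1^aE_2^b}{\kappa^{2j+1}}
=\frac{4^{j-a-b-2}\,\pi^2(-a)_j(-b)_j}{j!\,\sin\pi a\sin\pi b}\,
\frac{\Gamma(j-\frac12-a-b)}{\Gamma(\frac32)\Gamma(2j-a-b)},
\end{equation*}
which is found by exponentiating $\kappa$ and integrating the resulting product
of Bessel functions. With $g=2-M$ and $\rho=(1-M_1)(1-M_2)$,
\begin{align}
H_0={}&\frac{2\Gamma(3-2M)}{(3-2g)\,g\rho\,\Gamma(g)^2}
\prod_{i=1,2}\frac{\pi^2\,\Gamma(2-M_i)^2}{\sin^2\!\pi M_i\,\Gamma(4-2M_i)}
\label{H0}\\
&\times\Big[\frac{3(3-2g)}{g+1}\rho^3+3(5g-7)\rho^2-3(g-1)(g-2)\rho
-2g(3g^2-3g-2)\Big].\nonumber
\end{align}
In $H_1$ we put $\alpha=A_1/\eta_1$, $\beta=A_2/\bar\eta_2$, so that
$\kappa t_1=\eta_1\bar\eta_2(\alpha+\beta)$, and use
\begin{equation}\label{MBz}
\frac1{\alpha(\alpha+\beta)}=-\int_{1<\re z<2}\frac{dz}{2\pi i}\,
\frac{\pi}{\sin\pi z}\,\alpha^{-z}\beta^{z-2}.
\end{equation}
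After expanding the powers of $\kappa=\bar\theta-\theta$ in $\theta/\bar\theta$,
the $x_i$ integrals are given by eqn.~(\ref{Fint}) and the $\eta_i$ integrals are
Beta functions. Thus $H_1$ is one contour integral of one sum of
$\Gamma$-functions.

\subsection{The cut triangle}

Both remaining terms are built from the process $k_1+k_2\to P_1+p'$ with
$\ell_2$ exchanged. Assign Feynman parameters $a$, $b$, $c=1-a-b$ to the lines
$P_1$, $p'$, $\ell_2$, and shift $\ell_2=K-ak_1+bk_2$. After symmetric
integration a numerator ${\cal N}$ becomes ${\cal N}_0+\lambda{\cal N}_1$, with
$\lambda=K^2/2$. The discontinuity of the triangle in $s$ is then
\begin{equation}
8\pi\!\int\!d\Phi_2\,\frac{\cal N}{t_2^{\,\omega}}=\sum_{l=0,1}(-1)^l\!\int\!da\,db\,
\frac{c^{\omega-1}{\cal N}_l\,(abs-as_1-ac\xi_1-bc\xi_2)_+^{l-\omega}}
{\Gamma(\omega)\Gamma(1+l-\omega)} .
\end{equation}
Set $s_1=1$, and integrate with the measure
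$s^{-1-n}\xi_1^{m_1-1}\xi_2^{m_2-1}ds\,d\xi_1d\xi_2$. With $m=m_1+m_2$, each
monomial gives a Dirichlet integral:
\begin{align}
\lambda^la^ib^jc^k\to{}&(-1)^l\,
\frac{\Gamma(m_1)\Gamma(m_2)\Gamma(\omega+n-l-m)}{\Gamma(\omega)\Gamma(1+n)}
\label{master}\\
&\times\frac{\Gamma(1+m_2-\omega+l+i)\Gamma(1+n-m_2+j)\Gamma(\omega-m+k)}
{\Gamma(2+n-m+l+i+j+k)}.\nonumber
\end{align}
We will need $\cO[V]=\frac12{\rm Tr}[\sla V\sla n_1\sla\ell_2\sla n_2\sla p'\sla C]$,
averaged over the angle between $\mathbf k_1$ and $\mathbf k_2$ at fixed $s$:
\begin{align}
\cO[P_1]={}&s\big[a^2(c-b)\xi_1+b^2(c-a)\xi_2\big]+c^2(a+b)\xi_1\xi_2\nonumber\\
&+\lambda\big[(a+b)s+(a+c)\xi_1+(b+c)\xi_2\big],\nonumber\\
\cO[p']={}&-s\big[a^2(a+2c)\xi_1+b(a^2-c^2)\xi_2\big]-c^2(a+b)\xi_1\xi_2
\label{Os}\\
&+\lambda\big[cs-(a+c)\xi_1-(b+c)\xi_2\big].\nonumber
\end{align}

\subsection{Emission from the outgoing quark}

In $T_1L^*$ we first integrate over the decay $P_1\to p+q$. Let $x=s_1/s$ and
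$y=1/s_1$, and decompose
$p=\alpha(P-\hat p)+\beta\hat p+p_T$, where $\hat p=p'/(1-x)$ and
$\beta=x(1-y-\alpha)$. We average over the direction of $p_T$, treating
separately the parts of $C$ transverse to and within the plane of $P$ and $p'$.
Rescaling to $s=1$, this gives
\begin{gather}
H_S=\int_0^1\!dx\,x^{-M}\!\int[dk_1][dk_2]\,8\pi\!\int\!\frac{d\Phi_2}{t_2}
\Big\{\rho_T\,\cO[P_1]+\frac{x(\rho_L-\rho_T)}{1-x}\,\cO[p']\Big\},\nonumber\\
\{\rho_T,\rho_L\}=\int_0^1\!dy\,y^{-M}\Big[(1-y)^2+2\int_0^{1-y}\!d\alpha\,
\frac{\alpha\{1-\beta,\;1-\alpha+\beta\}}{1-\alpha-\beta}\Big].
\end{gather}
The substitution $y=(1-\alpha)(1-w)$ turns the denominator into
$(1-\alpha)(1-xw)$. With $b_n=n!\,\Gamma(1-M)/\Gamma(n+2-M)$ we then find
\begin{align}
\rho_T&=\frac4{(1-M)_3}\Big[1+\sum_{n\ge0}b_nx^n\Big],\nonumber\\
\frac{x(\rho_L-\rho_T)}{1-x}&=\frac4{(1-M)_3}
\Big[1-\sum_{n\ge0}(n+1-M)b_nx^n\Big].\label{rhos}
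\end{align}
The integral of the term $x^n$ is given by eqn.~(\ref{master}) with $\omega=1$.
For $\cO[P_1]$ and $\cO[p']$ it is
\begin{gather*}
2\Gamma(M_1-1)\Gamma(M_2)^2\Gamma(3-M)\,
\frac{\Gamma(n+1-M_2)}{n!\,(n+1-M)_4}\,\{U_n,\,U_n'\},\\
U_n=(n+1)(n-1+M_1-M_2),\qquad U_n'=2n(2-M_1)+1-M_1+M_2 .
\end{gather*}
Since $U_0+U_0'=0$, the terms outside the sums in eqn.~(\ref{rhos}) cancel, and
\begin{equation}\label{HS}
H_S=\frac{8\Gamma(M_1-1)\Gamma(M_2)^2\Gamma(1-M)^2}{3-M}
\sum_{n=0}^\infty\frac{\Gamma(n+1-M_2)}{\Gamma(n+2-M)}\,
\frac{U_n-(n+1-M)U_n'}{(n+1-M)_4}.
\end{equation}

\subsection{Emission from the exchanged quark}

The term $T_0L_1^*$ consists of two nested cut triangles. The inner one is
$\ell_2+k_1\to q+p$, which gives
${\cal V}=8\pi\int d\Phi_2\,\sla\ell_1\sla n_1\sla p/t_1$. Rescaling to $s_1=1$,
\begin{equation}
H_V=\int dQ^2\,(Q^2)^{-M}\!\int[dk_1][dk_2]\int\frac{ds}{s}\,
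8\pi\!\int\frac{d\Phi_2}{t_2}\,
{\rm Tr}[\sla P_1{\cal V}\sla\ell_2\sla n_2\sla p'\sla C].
\end{equation}
Denoting the inner Feynman parameters by primes, the numerator of
$\sla P_1{\cal V}\sla\ell_2$ is
\begin{align*}
&[(1-b')(1-c')\xi_1+\lambda']\,\sla P_1\sla n_1\sla\ell_2
-a'(1-c')t_2\,\sla P_1\sla k_1\sla n_1\\
&\qquad-a'(1-b')\,\sla n_1\sla k_1\sla\ell_2+a'^2t_2\,\sla n_1 .
\end{align*}
The half-traces of these four Dirac structures with $\sla n_2\sla p'\sla C$ are
respectively
\begin{equation*}
\cO[P_1],\quad \xi_1[a(c-b)s+c^2\xi_2+\lambda],\quad
-\xi_1[a^2s+c(1-c)\xi_2+\lambda],\quad -as-c\xi_2 .
\end{equation*}
We write the inner triangle as an inverse Mellin transform in
$t_2^{-z_1}\xi_1^{-z_2}$, using eqn.~(\ref{master}) with $m_i=z_i$, $\omega=1$
and $n=l+z_1+z_2-M$. We shift the $z_i$ to absorb the explicit factors of $t_2$
and $\xi_1$. The outer triangle is then given by eqn.~(\ref{master}) with
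$\omega=1+z_1$ and $n=\delta$. Defining
\begin{equation*}
X=1+z_1+z_2-M,\qquad Y=4+z_2-M,\qquad Z=1+z_1-M,
\end{equation*}
the result is
\begin{align}
H_V={}&\frac{-2\pi}{(1-M)_3\sin\pi M_2}\int\frac{dz_1dz_2}{(2\pi i)^2}\,
\frac{\Gamma(z_2)^2\Gamma(X)\Gamma(Z)}{z_1\Gamma(Y)}\nonumber\\
&\times\Gamma(1-z_1-z_2)\Gamma(M_2-z_1)\Gamma(M_1-z_2)\;{\cal P},\label{HV}
\end{align}
where the four Dirac structures give in turn
\begin{align}
{\cal P}={}&-\frac{z_2}{Y}\Big[\frac{z_2\{(1-z_1)(X+1)+z_2+1\}}{z_1+z_2}+Z\Big]
\Big[\{z_1(X+2)-4(X+1)\}+\frac{X(2X+2-z_1)}{1+z_2-M_1}\Big]\nonumber\\
&-\frac{z_1z_2Z(X+2)^2}{z_1+z_2}-z_2X(2-z_1)^2+\frac{z_1z_2ZX(Y-1)}{z_2-1}.
\end{align}
Multiplying out the square brackets gives seven terms in all, each with its own
contours. The denominators $z_1+z_2$ and $1+z_2-M_1$ are to be absorbed into the
$\Gamma$-functions on the second line of eqn.~(\ref{HV}). The poles of these
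$\Gamma$-functions then lie to the right of the contours, and all other poles to
the left.

The limit $\delta\to0$ needs one comment. Monomials containing $s$ carry a factor
$1/\Gamma(\delta)$, so they survive only if the contours are pinched. This can
happen at $z_1=M_2$, $z_2=M_1-1$, $X=-\delta$, in the terms $sb^2c\,\xi_2$,
$\lambda sb$ and $\lambda(b+c)\xi_2$ of $\cO[P_1]$. Near this point their sum is
proportional to
\begin{equation*}
\frac{(M_2-z_1)(X+2-M_2)+\delta\,(M_2-2)(X+1)}{X+\delta}.
\end{equation*}
Substituting $M_2-z_1=(1+z_2-M_1)-(X+\delta)+\delta$, the first two terms are
free of the pinch and are included in ${\cal P}$. The remaining numerator is
$\delta(M_2-1)X$, which vanishes at the pinch and so does not contribute.

Eqns.~(\ref{H}), (\ref{HL}), (\ref{HB}), (\ref{HS}) and (\ref{HV}) give the
complete impact factor at leading colour.

\section{Drell-Yan coefficient functions at high energy}

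\subsection{Comparison with fixed order}

We expand $M_1^2M_2^2H$ about the origin, dropping terms containing $M_1^2$ or
$M_2^2$. For $H_L$, $H_0$ and $H_S$ this is immediate, using
$\int_0^1f\,dx=\frac23\zeta_2-\frac{31}{54}$. In $H_V$ the singular terms in $M_1$
come from the residues at $z_2=M_1-1$, $M_1$ and $M_1+1$, and the integrals over
$z_1$ follow from Barnes' first lemma. In $H_1$ the expanded summand is rational
apart from a factor $\psi(z)$ in the collinear terms. Performing the sum leaves
\begin{equation}
M_1^2M_2^2H_1=4M_1M_2\int\frac{dz}{2\pi i}\,\frac{\pi^2}{\sin^2\!\pi z}\,
\frac{(z-1)(z-2)}{(z-3)(z-4)}\,{\cal T}(z),
\end{equation}
on the contour of eqn.~(\ref{MBz}), with
\begin{align*}
{\cal T}={}&-\frac{2(z^2-7z+30)}{3M_1(z-1)_4}
+\frac{2[\psi(z)-\psi(1)]}{3(z-1)(z-2)}-\frac{2}{3(z-2)}+\frac{73}{9(z-1)}
-\frac3{(z-1)^2}\\
&-\frac{124}{3z}+\frac{20}{z^2}+\frac{529}{9(z+1)}-\frac{76}{3(z+1)^2}
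-\frac{224}{9(z+2)}+\frac{32}{3(z+2)^2}.
\end{align*}
This is evaluated by residues. Altogether we find
\begin{align}
M_1^2M_2^2H_L&=\big(\tfrac89\zeta_2-\tfrac{62}{81}\big)M_1M_2,\nonumber\\
M_1^2M_2^2H_0&=\tfrac49+\tfrac{22}{27}M
+\big(\tfrac89\zeta_2-\tfrac{115}{162}\big)M_1M_2,\nonumber\\
M_1^2M_2^2H_1&=\tfrac{14}{27}M_2
+\big(\tfrac43\zeta_2-\tfrac{383}{162}\big)M_1M_2,\\
M_1^2M_2^2H_S&=\tfrac{14}{27}M_1
+\big(\tfrac89\zeta_2-\tfrac{13}{81}\big)M_1M_2,\nonumber\\
M_1^2M_2^2H_V&=\tfrac29+\tfrac{31}{54}M_1+\tfrac{13}{54}M_2
+\tfrac49(1+\zeta_2)M_1M_2,\nonumber
\end{align}
and hence at leading colour
\begin{equation}
h_{gg}=a_s^2\Big[\tfrac89+\tfrac{44}{27}(M_1+M_2)
+\big(\tfrac{16}9\zeta_2+\tfrac{619}{162}\big)M_1M_2+\dots\Big].
\end{equation}
The first two terms satisfy eqn.~(\ref{bdry}), since
$h_{qg}=\frac23a_s(1+\frac{11}6M+\dots)$. The third, together with $d(0)=a_s/9$,
gives
\begin{equation}\label{pred}
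{\cal D}(0,0)=a_s^2\big(\tfrac{16}9\zeta_2+\tfrac{139}{162}\big).
\end{equation}

The NNLO result of ref.~\cite{HNM} has the form
$\Delta_{gg}=a_s^2\big[\Delta_F+\frac{N_c^2}{N_c^2-1}\Delta_A\big]$. Integrating
the expressions given there, we obtain
\begin{equation}\label{nnlo}
\int_0^1\!\Delta_F\,d\tau=8\zeta_3+\tfrac{16}9\zeta_2-\tfrac{1277}{162},\qquad
\int_0^1\!\Delta_A\,d\tau=\tfrac{236}{27}-8\zeta_3 .
\end{equation}
Their sum is exactly the coefficient in eqn.~(\ref{pred}). Every term of
eqn.~(\ref{H}) contributes to this check. At this order the subleading colour
correction is about $-3\%$ for $N_c=3$.

At higher orders, write ${\cal D}=a_s^2\sum d_{jk}M_1^jM_2^k$ and
$\bar\alpha=C_A\as/\pi N$. Then eqn.~(\ref{main}) gives
\begin{equation}
\tD_{gg}=a_s^2\big[d_{00}+2d_{10}\,\bar\alpha+(2d_{20}+d_{11})\,\bar\alpha^2
+\dots\big].
\end{equation}
The terms from $\bar\alpha^2$ onwards lie beyond all fixed order calculations.
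At leading colour each is a Taylor coefficient of the expressions in section~5,
though we have carried out the expansion explicitly only for $d_{00}$. One
combination is known to all orders with full colour dependence:
\begin{equation}
\tD_{gg}-2\tfrac{C_A}{C_F}\tD_{qg}+\big(\tfrac{C_A}{C_F}\big)^2\tD_{qq}
={\cal D}(0,0),
\end{equation}
where the right hand side is given by eqn.~(\ref{nnlo}).

\subsection{Asymptotic behaviour}

The high energy limit at fixed coupling is controlled by $\gamma_s\to\frac12$,
and thus by the singularity of $h_{gg}$ at $\epsilon=1-M_1-M_2\to0$. This
mechanism is familiar from heavy quark production \cite{CCH,BE}, and we follow
the counting of infrared singularities in ref.~\cite{Ball}.

A pole $\epsilon^{-k-1}$ corresponds to a term $\ln^kQ^2$ as $Q\to0$ at fixed
$\mathbf k_i$. Soft and collinear photon emission gives at most two logarithms.
The exchanged quark propagators give none when the gluons are off shell. Any
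further logarithm must come from $s\to0$, and this region is integrable except in
$|L|^2$. All other terms therefore have at most a triple pole. Since $L$ enters
${\cal A}_{12}$ and ${\cal A}_{21}$ with opposite signs, $H_X$ contains $H_L$
with unit coefficient. Now $f=\ln^2x+3\ln x+\cO(1)$ as $x\to0$, so for any $N_c$
\begin{equation}\label{poles}
h_{gg}=\frac{8a_s^2N_c^2}{3(N_c^2-1)}\,
\frac{M_1M_2\,\Gamma(1+M_1)\Gamma(1+M_2)}{\Gamma(1-M_1)\Gamma(1-M_2)}\,
\Gamma(\epsilon)^2\Big(\frac1{\epsilon^3}-\frac3{2\epsilon^2}\Big)
+\cO(\epsilon^{-3}).
\end{equation}
Near $N_L=4\ln2\,C_A\as/\pi$ we have
$\epsilon^2=(1-2\gamma_s)^2\simeq K_0(N/N_L-1)$, with $K_0=8\ln2/7\zeta_3$.
Combining eqns.~(\ref{R}), (\ref{calD}) and (\ref{poles}),
\begin{equation}
\tD_{gg}-2D_{qg}^2=\frac{2a_s^2N_c^2}{3(N_c^2-1)}\,
\frac{K_0\,e^{2J(1/2)}}{\epsilon^6}
\Big[1+\Big(2\ln2-\frac32+\frac{\pi^2}{12\ln2}\Big)\epsilon
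+\cO(\epsilon^2)\Big].
\end{equation}
This is a triple pole at $N=N_L$, corresponding to a growth
$\tau^{-N_L}\ln^2\tau$. By contrast the quark-gluon term $h_{qg}R$ diverges only
as $\epsilon^{-1/2}$, and grows as $\tau^{-N_L}|\ln\tau|^{-3/4}$. The gluon-gluon
series is thus enhanced by $|\ln\tau|^{11/4}$, and at fixed coupling it
eventually overtakes the formally leading one. Running coupling effects are
expected to soften this growth \cite{Ball}.

\section{Summary}

We have shown that the leading high energy singularities of the three flavour
disconnected Drell-Yan coefficient functions are generated by a single function,
eqns.~(\ref{calD}) and (\ref{main}). We computed the impact factor which enters
it at leading colour, and thereby resummed the gluon-gluon channel to all orders
in that approximation. The result reproduces the NNLO coefficient exactly. We
also obtained its asymptotic behaviour for any number of colours.

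A complete resummation of the terms $\as^2(\as/N)^k$ would require in addition
the evaluation of the non-planar integral $H_X$, and the next-to-leading
corrections to the connected channels. By eqn.~(\ref{coll}), the latter will not
affect the results given here.

\begin{thebibliography}{99}
\bibitem{HNM} R.~Hamberg, W.~L.~van Neerven and T.~Matsuura,
Nucl.\ Phys.\ B {\bf 359} (1991) 343 [Erratum-ibid.\ B {\bf 644} (2002) 403].
\bibitem{DDM} C.~Duhr, F.~Dulat and B.~Mistlberger, arXiv:2001.07717.
\bibitem{MB} S.~Marzani and R.~D.~Ball, Nucl.\ Phys.\ B {\bf 814} (2009) 246,
arXiv:0812.3602.
\bibitem{CCH} S.~Catani, M.~Ciafaloni and F.~Hautmann,
Nucl.\ Phys.\ B {\bf 366} (1991) 135.
\bibitem{CH} S.~Catani and F.~Hautmann, Nucl.\ Phys.\ B {\bf 427} (1994) 475.
\bibitem{BFS} M.~Bonvini, S.~Frixione and G.~Stagnitto, arXiv:2603.02312.
\bibitem{CFM} F.~Caola, S.~Forte and S.~Marzani, arXiv:1010.2743.
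\bibitem{M15} S.~Marzani, arXiv:1511.06039.
\bibitem{Ball} R.~D.~Ball, Nucl.\ Phys.\ B {\bf 796} (2008) 137, arXiv:0708.1277.
\bibitem{DS} M.~Deak and F.~Schwennsen, arXiv:0805.3763.
\bibitem{BLZ} S.~P.~Baranov, A.~V.~Lipatov and N.~P.~Zotov, arXiv:0805.4821.
\bibitem{CC} G.~Camici and M.~Ciafaloni, Nucl.\ Phys.\ B {\bf 496} (1997) 305
[Erratum-ibid.\ B {\bf 607} (2001) 431].
\bibitem{BE} R.~D.~Ball and R.~K.~Ellis, JHEP {\bf 0105} (2001) 053.
\bibitem{Lip} L.~N.~Lipatov, Sov.\ J.\ Nucl.\ Phys.\ {\bf 23} (1976) 338.
\end{thebibliography}
\end{document}
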